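# Convex lenses moving by mean curvature: contraction to a point and self-similar asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study mean curvature motion of concave graphs that meet a hyperplane at a constant acute angle along a moving boundary. In every dimension the solution shrinks to a point, as Freire expected. For hypersurfaces of dimension two or three, at every angle, the rescaled solution converges smoothly to a compact self-shrinking lens. The same holds in all dimensions for an explicit range of angles. We also prove that the rotationally symmetric convex lens is unique, and that it is the only convex lens for angles near $\pi/2$.

## 1. Introduction

Fix $n\ge2$ and $\theta\in(0,\pi/2)$. Write $E=e_{n+1}$, $z=\langle x,E\rangle$ and $\mathbb R^n=\{z=0\}$. A *cap* is the graph of a concave function $u$ on the closure of a bounded convex domain $D\subset\mathbb R^n$, with $u=0$ and $|Du|=\tan\theta$ on $\partial D$. We consider
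$$u_t=\Big(\delta_{ij}-\frac{u_iu_j}{1+|Du|^2}\Big)u_{ij}\ \text{ in }D_t,\qquad u=0,\ \ |Du|=\tan\theta\ \text{ on }\partial D_t. \tag{1}$$
This is the problem of [F1], with $\beta=\cos\theta$. For $\theta=\pi/3$, reflection gives a symmetric cluster with a triple junction.

Throughout, $\Sigma_t$, $0\le t<T$, is the maximal solution starting from a $C^{3+\alpha}$ cap. A *$k$-lens* is a smooth strictly convex cap $\Gamma\subset\mathbb R^{k+1}$, with angle $\theta$, that satisfies $H=\frac12\langle x,\nu\rangle$. Equivalently, $\sqrt{-t}\,\Gamma$ solves (1).

### Previous results

- Freire [F1, F2] proved short-time existence for $C^{3+\alpha}$ data, preservation of concavity, and $T<\infty$ when the initial mean curvature has a strict sign. The published continuation criterion [F2, Theorem 1.2] says that the curvature or its tangential derivative blows up on the boundary. Remark 1.2 there leaves open whether the diameter tends to zero, and whether the derivative can blow up alone.
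- For $\theta=\pi/2$, convex solutions become hemispherical (Huisken [H1], Stahl [St]).
- For $n=1$ and $\theta=\pi/3$, Schnürer et al. [S] proved convergence to a unique self-shrinking lens.
- For $n=2$ and $\theta=\pi/3$, Baldi, Haus and Mantegazza [BHM] constructed a rotationally symmetric lens-shaped shrinker. They asked whether it is unique, and conjectured that all lens-shaped shrinkers are rotationally symmetric.
- Convergence is known for other capillary flows: a Gauss curvature flow [MWW], volume-preserving flows [SW], and locally constrained flows [HWYZ]. Spherical caps are solitons or equilibria of those flows, but not of (1).

I know of no earlier description of the final singularity of (1) for $n\ge2$ and $\theta<\pi/2$.

### New results

**Theorem 1.** *For all $n$ and $\theta$, we have $T<\infty$, and $\Sigma_t$ shrinks to a point $p\in\mathbb R^n$. Every sequence $t_j\to T$ has a subsequence along which $(\Sigma_t-p)/\sqrt{T-t}$ converges locally smoothly, up to the boundary. The limit is, up to a rotation of $\mathbb R^n$, a product $\Gamma\times\mathbb R^{n-k}$, where $\Gamma$ is a $k$-lens and $1\le k\le n$.*

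In particular the boundary curvature always blows up. This settles both of Freire's questions for concave graphs. The main result excludes the cylindrical limits.

**Theorem 2.** *Assume one of the following.*

*(a) $n\in\{2,3\}$ and $\theta$ is arbitrary, or more generally $\tan^2\theta\ge3(n-3)$.*

*(b) $\Sigma_0$ is invariant under a subgroup of $O(n)$ that acts irreducibly on $\mathbb R^n$.*

*Then $(\Sigma_t-p)/\sqrt{T-t}$ converges in $C^\infty$ as $t\to T$ to a single $n$-lens. In particular, for $t$ near $T$ all principal curvatures lie between $c(T-t)^{-1/2}$ and $C(T-t)^{-1/2}$.*

For the triple-junction angle $\pi/3$, case (a) covers $n\le4$.

**Theorem 3.** *For all $n$ and $\theta$ there is exactly one $O(n)$-invariant $n$-lens $\Gamma_{n,\theta}$. There is $\theta_0(n)<\pi/2$ such that for $\theta>\theta_0(n)$ it is the only $n$-lens.*

Thus the rescaled flow converges to $\Gamma_{n,\theta}$ for rotationally symmetric data, and for all data when $\theta$ is near $\pi/2$. Theorem 3 also answers the uniqueness question of [BHM] among convex shrinkers.

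I do not exclude cylindrical limits outside cases (a) and (b), and I do not prove rotational symmetry of lenses for $\theta\le\theta_0(n)$.

**Method.** Theorem 1 adapts known techniques, credited below. The obstacle to Theorem 2 is that the boundary term in Huisken's pinching argument has the wrong sign. We show that the sum of the ratios $H/\kappa_i$ has enough interior dissipation to confine a penalized maximum to a bounded region (§5). We then bound this dissipation from below near a cylinder (§7). It exceeds the boundary flux whenever an explicit number $q(\Gamma)$, estimated in §6, is positive.

## 2. Preliminaries

Let $\nu$ be the upward unit normal and $\mu$ the outward conormal. Let $A=d\nu\ge0$, with eigenvalues $\kappa_1\le\dots\le\kappa_n$ and trace $H$. The normal velocity is $-H\nu$. Put
$$h=\langle x,\nu\rangle,\qquad \ell=1-\cos\theta\,\langle\nu,E\rangle\in[1-\cos\theta,1].$$
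Ambient vectors inserted in tensors are understood to be projected to the tangent space.

**Boundary identities** (cf. [St, F2]). On $\partial\Sigma_t$ we have $E^\top=-\sin\theta\,\mu$, and $\langle v,\mu\rangle=\cot\theta\,\langle v,\nu\rangle$ for horizontal $v$. Let $a,b$ be tangent to $\partial\Sigma_t$. Differentiating $\langle\nu,E\rangle=\cos\theta$ along $a$ gives $A(a,\mu)=0$. So $\mu$ is a principal direction, with curvature $\kappa_\mu$. Moreover
$$\begin{gathered}\nabla_\mu H=\cot\theta\,\kappa_\mu H,\qquad \nabla_\mu A(a,b)=\cot\theta\,(\kappa_\mu A-A^2)(a,b),\\ \nabla_\mu A(\mu,\mu)=\cot\theta\,|A|^2.\end{gathered} \tag{2}$$
For the first identity, differentiate the angle condition along the boundary velocity $-H(\nu+\cot\theta\,\mu)$, using $\partial_t\nu=\nabla H$. For the second, differentiate $A(b,\mu)=0$ along $a$, and use Codazzi and $\nabla_a\mu=\cot\theta\,A(a)$. The third follows by taking the trace.

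The functions $h$ and $\ell$ also satisfy $\nabla_\mu f=\cot\theta\,\kappa_\mu f$. Hence quotients of $H$, $h$ and $\ell$ satisfy the homogeneous Neumann condition.

**Lemma 1.** *Local space-time bounds on $|A|$ imply local bounds on all derivatives of $A$, up to the boundary. The bounds are uniform for $\theta$ bounded away from $0$. Solutions are smooth for $t>0$.*

*Proof.* Interior estimates are standard. Bounded curvature and speed make $\nu$ Lipschitz in space and $\frac12$-Hölder in time. At a boundary point, let the $x_1$-axis point along the outer normal of $D_t$. On a parabolic half-cylinder of definite size, the flow is then a graph $x_1=f(x_2,\dots,x_n,z,t)$ over the *fixed* half-space $z\ge0$, with
$$f_t=g^{ij}(Df)f_{ij},\qquad f_z=-\cot\theta\sqrt{1+|D'f|^2}\ \text{ on }z=0 .$$
Here $D'=(\partial_2,\dots,\partial_n)$. The quantities $Df$, $D^2f$ and $f_t$ are bounded, and $Df$ is Hölder continuous.

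Difference quotients of $f$ in $x_2,\dots,x_n,t$ are bounded. They solve linear oblique derivative problems with Hölder principal and boundary coefficients and bounded drift. The local $C^{1+\alpha}$ estimate for such problems [L, Ch. IV] bounds $DD'f$ and $f_t$ in $C^\alpha$. The equation then bounds $f_{zz}$ in $C^\alpha$, and Schauder estimates give all higher derivatives. ∎

**Lemma 2.** *For $t>0$ the cap $\Sigma_t$ is strictly convex, and $\min\kappa_1$ is nondecreasing.*

*Proof* (cf. [HWYZ]). By [F2, Theorem 1.2], $A\ge0$. In an evolving orthonormal frame, $(\partial_t-\Delta)A=|A|^2A$. So $\kappa_1$ is a supersolution of the heat equation in the barrier sense.

At a boundary point, $\kappa_1=A(v,v)$ for a unit eigenvector $v$ that is either $\mu$ or tangent to the boundary. In both cases $\nabla_\mu A(v,v)\ge0$ by (2). So the strong maximum principle and Hopf's lemma apply, as for a Neumann problem.

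Finally, $\kappa_1$ does not vanish identically on any cap, because it is positive at an interior maximum of $u(y)+\varepsilon|y|^2$. Both claims follow. ∎

Applied to $\sqrt{-t}\,\Gamma$, Lemma 2 shows that every smooth cap with $H=h/2$ is a lens. This also holds in dimension one.

Set $\omega=\nabla\log H$ and $\mathcal D=\partial_t-\Delta-2\langle\omega,\nabla\rangle$, with $\partial_t$ taken along normal trajectories. The standard evolution equations give
$$\mathcal D(h/H)=-2,\qquad \mathcal D(\ell/H)=-|A|^2/H,\qquad \mathcal D(A/H)=0. \tag{3}$$

For $t>0$ the Gauss map is a diffeomorphism onto $\mathcal C=\{\nu\in S^n:\langle\nu,E\rangle\ge\cos\theta\}$. Let $\bar g$ be the round metric, view $h$ as the support function on $\mathcal C$, and put $r=\bar\nabla^2h+h\bar g$. Then
$$h_t=-H=-\operatorname{tr}r^{-1},\qquad \bar\nabla_\mu h=\cot\theta\,h\ \text{ on }\partial\mathcal C. \tag{4}$$
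For two solutions, $(h_1-h_2)/\ell$ solves a linear Neumann problem whose zeroth-order coefficient is bounded near $t=0$. So the flow is determined by $\Sigma_0$ and preserves its symmetries.

## 3. Contraction to a point

Fix $t_*\in(0,T)$. By Lemma 2, $-D^2u\ge cI$ and $u_t\le-c$ for $t\ge t_*$, with $c>0$. Hence $T<\infty$, and $\max u\ge c(\operatorname{diam}D_t)^2/8$. It therefore suffices to show that $\max u\to0$.

Suppose not. The nested convex bodies under $\Sigma_t$ then share a point of height $z_0>0$. Put the origin directly below it. Then $h\ge2\varepsilon$, where $2\varepsilon=z_0\cos\theta$.

We use Tso's argument [T] in the capillary form of [SW, MWW]. The function $w=(h-\varepsilon\ell)/H\ge\varepsilon/H$ satisfies the Neumann condition and
$$\mathcal Dw=-2+\varepsilon|A|^2/H\ge-2+\varepsilon^2/(nw).$$
So $w$ has a positive lower bound, and $H$ is bounded. By Lemma 1, $\Sigma_t$ converges to a smooth cap as $t\to T$. Short-time existence extends the flow, a contradiction.

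Thus $\Sigma_t$ shrinks to a point of $\mathbb R^n$, which we now take as the origin.

**Lemma 3.** *We have $H\le e^{C(T-t)}\,h/(T-t)$ for $t\ge t_*$.*

*Proof.* We follow Andrews' proof [A] of Hamilton's Harnack inequality. In the coordinates of (4),
$$H_t=r^{-2}:(\bar\nabla^2H+H\bar g)=-r^{-2}:r_t,$$
$$H_{tt}=r^{-2}:(\bar\nabla^2H_t+H_t\bar g)+2\operatorname{tr}(r^{-1}r_tr^{-1}r_tr^{-1}).$$
By Cauchy–Schwarz the last term is at least $2H_t^2/H$. So $\zeta=H_t/H$ satisfies
$$\zeta_t\ge r^{-2}:\big(\bar\nabla^2\zeta+2\bar\nabla\log H\otimes\bar\nabla\zeta\big)+2\zeta^2 .$$
Both $H$ and $H_t$ satisfy the boundary condition in (4), so $\bar\nabla_\mu\zeta=0$. Hence $\zeta\ge-C$, and
$$h(\nu,t)=\int_t^TH(\nu,t')\,dt'\ge e^{-C(T-t)}(T-t)H(\nu,t).\qquad∎$$

**Lemma 4.** *(a) $\max u(\cdot,t)\le4\sqrt n\,\tan\theta\,\sqrt{T-t}$.*

*(b) If $t_0<t_1$ and $B_R(0)\subset D_{t_1}$, then $u(0,t_1)\ge\big(1-\sqrt{3n(t_1-t_0)}/R\big)\,u(0,t_0)$.*

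*Proof.* The function $\phi=\sqrt{|y-y_0|^2+3n(t-t_0)}$ is convex in $y$. For $t>t_0$ it satisfies $\phi_t>\Delta\phi\ge g^{ij}(Du)\phi_{ij}$.

For (b), take $y_0=0$ and compare $u$ with $u(0,t_0)(1-\phi/R)$ on $B_R$. The initial inequality follows from concavity.

For (a), extend $u$ by zero, so that it is $\tan\theta$-Lipschitz. Let $0<Z<u(y_0,t_0)$ and $b=Z-2\tan\theta\,\phi$. At time $t_0$ we have $b<u$ on $\{b\ge0\}$. A first contact cannot occur where $b>0$, since $b$ is a strict subsolution. While $t-t_0<Z^2/(16n\tan^2\theta)$, it cannot occur on $\{b=0\}$ either, since $|Db|>\tan\theta$ there. During this time $u(y_0,t)\ge(1-\sqrt3/2)Z$. As $\max u\to0$, we get $T-t_0\ge Z^2/(16n\tan^2\theta)$. ∎

## 4. Blow-up limits

From now on we use the rescaled caps $\Sigma_\tau=\Sigma_t/\sqrt{T-t}$, where $\tau=-\log(T-t)$. All quantities refer to them. The normal velocity is $(h/2-H)\nu$, and $\mathcal D$ becomes
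$$\mathcal D=\partial_\tau-\mathcal L,\qquad \mathcal L=\Delta+\langle2\omega-\tfrac12x^\top,\nabla\rangle .$$
By Lemmas 3 and 4, the height is bounded and
$$|A|\le H\le(1+o(1))\,h\le(1+o(1))\,|x| . \tag{5}$$

Let $\tau_j\to\infty$. By Lemma 1, a subsequence of the flows $\Sigma_{\tau_j+\tau}$ converges locally smoothly. The limit consists of concave graphs of bounded height over convex, possibly unbounded, domains.

Consider the capillary version of Huisken's functional [H2],
$$F(\Sigma)=\int_\Sigma e^{-|x|^2/4}-\cos\theta\int_De^{-|x|^2/4}.$$
Under a variation with normal speed $f$, the boundary moves with speed $f\cot\theta$ along $\mu$ and with speed $f/\sin\theta$ in $\mathbb R^n$. The two boundary terms cancel, so
$$\delta F=\int_\Sigma f\,(H-h/2)\,e^{-|x|^2/4},\qquad \frac{dF}{d\tau}=-\int_{\Sigma_\tau}(H-h/2)^2e^{-|x|^2/4}. \tag{6}$$
Since $F$ is bounded below, every limit flow is a stationary hypersurface $\Sigma_\infty$ with $H=h/2$.

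**The limit has boundary.** Let $d(\tau)=\operatorname{dist}(0,\partial D_\tau)$. Since $e^{1/2}>3/2$, Lemma 4(b) gives $R_0=R_0(n)$ such that
$$d(\tau)\ge R_0\ \Longrightarrow\ u(0,\tau)\ge\tfrac32\,u(0,\tau-1). \tag{7}$$
The height is bounded, so $d\ge R_0$ cannot hold for all large $\tau$. Nor can $d(\tau_j)=R_0$ along a sequence $\tau_j\to\infty$: the stationary limit would have $u(0)>0$ and would violate (7). By continuity, $d<R_0$ for all large $\tau$.

**The limit splits.** On $\Sigma_\infty$ we have $\nabla H=\frac12A(x^\top)$, so $|\nabla H|\le\frac12|x|H$. Thus $H>0$ everywhere or $H\equiv0$. In the second case $\Sigma_\infty$ is a half-plane of slope $\tan\theta$, which contradicts the height bound.

Let $v$ be a recession direction of the convex set under $\Sigma_\infty$. It is horizontal, and $f=-\langle\nu,v\rangle\ge0$. With $\mathcal L_0=\Delta-\frac12\langle x,\nabla\rangle$,
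$$\mathcal L_0f=-|A|^2f,\qquad \mathcal L_0H=(\tfrac12-|A|^2)H .$$
Also $f$ and $H$ satisfy the same Robin condition. Green's formula gives $\int fHe^{-|x|^2/4}=0$. It applies because the area, both functions and their gradients grow at most polynomially. So $f\equiv0$, and $\Sigma_\infty$ is invariant under translation by $\pm v$.

Hence $\Sigma_\infty=\Gamma\times\mathbb R^m$ with $\Gamma$ compact. By Lemma 2, $\Gamma$ is a $k$-lens, where $k=n-m\ge1$. This proves Theorem 1. ∎

## 5. A penalized pinching function

On a strictly convex hypersurface put
$$M=A/H,\qquad B=M^{-1},\qquad S=\operatorname{tr}B,\qquad V=B\omega=A^{-1}\nabla H .$$
Work in a principal frame, and let $\lambda_i$ be the eigenvalues of $M$, so that $\sum\lambda_i=1$. From $\mathcal DM=0$ we get
$$\mathcal DS=-G,\qquad G=\sum_iG_i,\qquad G_i=2\sum_{p,l}\lambda_l(\nabla_pB_{il})^2. \tag{8}$$
At the boundary, let $a$ run over the principal directions tangent to $\partial\Sigma$. By (2), $\nabla_\mu M_{aa}=-\cot\theta\,H\lambda_a^2$ and $\nabla_\mu M_{\mu\mu}=\cot\theta\,H\sum_a\lambda_a^2$. Hence
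$$\nabla_\mu S=\cot\theta\,H\Big(n-1-\sum_a\lambda_a^2/\lambda_\mu^2\Big). \tag{9}$$

**Lemma 5.** *For each $i$,*
$$G_i\ge2\sum_{l\ne i}\frac{\omega_l^2}{\lambda_i+\lambda_l}+2(V_i-\omega_i)^2 .$$
*In particular $G\ge2(n-1)|\omega|^2+2|V-\omega|^2$.*

*Proof.* We have $\nabla_pA_{il}=H(\omega_p\lambda_i\delta_{il}-\lambda_i\lambda_l\nabla_pB_{il})$. The Codazzi identities $\nabla_iA_{il}=\nabla_lA_{ii}$ and $\operatorname{div}A=\nabla H$ become
$$\lambda_i\nabla_lB_{ii}-\lambda_l\nabla_iB_{il}=\omega_l\quad(l\ne i),\qquad \sum_l\lambda_l\nabla_lB_{il}=\omega_i-V_i .$$
By Cauchy–Schwarz,
$$\lambda_i(\nabla_lB_{ii})^2+\lambda_l(\nabla_iB_{il})^2\ge\frac{\omega_l^2}{\lambda_i+\lambda_l},\qquad \sum_l\lambda_l(\nabla_lB_{il})^2\ge(V_i-\omega_i)^2 .$$
The left sides use disjoint terms of $G_i/2$. ∎

Let $C_0=(1-\cos\theta)^{-1}+(1-\cos\theta)^{-2}$, $\delta=1/(8C_0)$ and $\eta=\frac12+\frac\delta{16}$. Define
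$$P=\frac S{n-1}+\delta\log\frac H\ell-\eta|x|^2 .$$

**Lemma 6.** *There are $\tau_0$ and $c>0$ such that for $\tau\ge\tau_0$,*
$$\nabla_\mu P<0\ \text{ on }\partial\Sigma_\tau,\qquad \mathcal DP\le2n\eta-c|x|^2 .$$

*Proof.* By (5), choose $\tau_0$ so that $H<2\eta h$ for $\tau\ge\tau_0$. Then also $H^2\le2h^2$. Since $\nabla_\mu|x|^2=2\cot\theta\,h$, identity (9) gives $\nabla_\mu P\le\cot\theta\,(H-2\eta h)<0$.

In the interior,
$$\mathcal D|x|^2=|x|^2-2n-4\langle\omega,x\rangle. \tag{10}$$
By (3), rescaling, and $|\nabla\ell|\le|A|$,
$$\mathcal D\log\frac H\ell=-\frac12+\frac{|A|^2}\ell-|\omega-\nabla\log\ell|^2\le C_0H^2-\frac12|\omega|^2 .$$
Using Lemma 5 and $|x|^2=h^2+|x^\top|^2$, we obtain
$$\begin{aligned}\mathcal DP&\le-(2+\tfrac\delta2)|\omega|^2+4\eta\langle\omega,x\rangle+\tfrac14h^2-\eta|x|^2+2n\eta\\ &\le2n\eta-\tfrac14h^2-\eta\Big(1-\frac{4\eta}{2+\delta/2}\Big)|x^\top|^2 .\end{aligned}$$
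The last bracket is positive because $4\eta=2+\delta/4$. ∎

## 6. Integral estimates on a lens

Let $\Gamma$ be a $k$-lens. Then $\omega=\frac12Mx^\top$ and $V=\frac12x^\top$. Let $\mathfrak m$ be the probability measure on $\Gamma$ with density proportional to $H^2e^{-|x|^2/4}$. Let $\mathfrak m_\partial$ be the measure on $\partial\Gamma$ with the same density. Then
$$\int\big(g\,\mathcal Lf+\langle\nabla f,\nabla g\rangle\big)\,d\mathfrak m=\int g\,\nabla_\mu f\,d\mathfrak m_\partial .$$
Define
$$L=\cot\theta\int H\,d\mathfrak m_\partial,\qquad Q=\int M(x,x)\,d\mathfrak m,\qquad q(\Gamma)=1+\tfrac12Q-L .$$
A lens is stationary, so (8) and (10) hold in dimension $k$ with $\mathcal D=-\mathcal L$. Integrating them gives
$$\int G\,d\mathfrak m=\int\nabla_\mu S\,d\mathfrak m_\partial,\qquad \int|x|^2d\mathfrak m=2k+2Q-4L. \tag{11}$$
In particular
$$q(\Gamma)=1-\frac k2+\frac14\int|x|^2\,d\mathfrak m. \tag{12}$$

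**Lemma 7.** *With norms taken in $L^2(\mathfrak m)$,*
$$L\le\cot\theta\,\|H\|\Big(\frac1{\sqrt2}+\frac52\sqrt Q\Big). \tag{13}$$
*If $\tan^2\theta\ge3(k-2)$, then $q(\Gamma)>0$.*

*Proof.* We have $\mathcal Lz=-z/2+M(x,E)$ and $|\nabla z|\le\sin\theta$. Since $0\le M\le I$, also $\|M(x,E)\|\le\sin\theta\sqrt Q$. Multiply the equation by $z$, which vanishes on $\partial\Gamma$, and integrate:
$$\tfrac12\|z\|^2\le\sin^2\theta+\|z\|\sin\theta\sqrt Q .$$
Hence $\|z\|\le\sin\theta\,(\sqrt2+2\sqrt Q)$. Multiplying by $H$ instead gives
$$\sin\theta\int H\,d\mathfrak m_\partial=\int H\Big(\frac z2-\frac32M(x,E)\Big)d\mathfrak m ,$$
and (13) follows by Cauchy–Schwarz.

Suppose $q(\Gamma)\le0$. By (12), $k\ge3$ and $\|H\|^2\le\frac14\int|x|^2d\mathfrak m\le\frac{k-2}2$. So $\xi=\cot\theta\,\|H\|$ satisfies $\xi^2\le1/6$. Then
$$1+\frac Q2\le L\le\frac\xi{\sqrt2}+\frac{25}8\xi^2+\frac Q2<1+\frac Q2,$$
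a contradiction. ∎

## 7. Excluding cylinders

Let $s$ be the coordinate on $\mathbb R^m$, and put $\gamma(s)=(4\pi)^{-m/2}e^{-|s|^2/4}$ and $d\gamma=\gamma\,ds$. A subscript $\Gamma$ marks a quantity computed on $\Gamma$. Set
$$\Lambda=\int G_\Gamma\,d\mathfrak m+mL .$$

**Lemma 8.** *Let $\Gamma$ be a $k$-lens and $m\ge1$. Suppose strictly convex hypersurfaces $\Sigma^j$, parametrized over $\Gamma\times\bar B_R$, converge smoothly to $\Gamma\times\bar B_R$. Then*
$$\liminf_{j\to\infty}\int_{\Gamma\times B_R}G^j\,d\mathfrak m\,d\gamma\ \ge\ \Lambda+m\,q(\Gamma)-\varepsilon(R),$$
*where $\varepsilon(R)$ depends only on $\Gamma$, $m$ and $R$, and tends to $0$ as $R\to\infty$.*

*Proof.* Pass to a subsequence realizing the lower limit. We may assume $G^j$ is bounded in $L^1$. We drop the index $j$.

Exactly $m$ eigenvalues of $M$ tend to zero uniformly; call them *small*. The other $k$, called *large*, stay away from zero. The two spectral projections converge to the projections onto $\mathbb R^m$ and $T\Gamma$. Let $\flat$ denote projection onto the small eigenspace. Then $\omega^\flat\to0$ uniformly.

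*Step 1: a pointwise bound.* The terms of $G$ whose three indices are all large sum to $G_\Gamma+o(1)$. Apply Lemma 5 to each small $i$, keeping only large $l$ in the sum. On $\Gamma$ we have $2B(\omega,\omega)=\frac12M(x,x)$, so uniformly
$$G\ge G_\Gamma+\tfrac m2M_\Gamma(x,x)+2|V^\flat-\omega^\flat|^2-o(1). \tag{14}$$
Thus $V^\flat$ is bounded in $L^2$. Along a subsequence it converges weakly to an $\mathbb R^m$-valued field $W$. Then $V\rightharpoonup V_\Gamma+W$.

*Step 2: the divergence of $W$.* Let $f=\log\det A$. By Codazzi, $\operatorname{div}V=A^{-1}:\nabla^2H-\langle V,\nabla f\rangle$. Insert Simons' identity $\nabla^2H=\Delta A+|A|^2A-HA^2$, together with
$$A^{-1}:\Delta A=\Delta f+\sum_p\operatorname{tr}\big((A^{-1}\nabla_pA)^2\big).$$
The matrix $A^{-1}\nabla_pA$ is conjugate to $\omega_pI-Y_p$, where $(Y_p)_{il}=\sqrt{\lambda_i\lambda_l}\,\nabla_pB_{il}$. Therefore
$$\begin{gathered}\operatorname{div}V+\langle V,\nabla f\rangle=\Delta f+\sum_p|\omega_pI-Y_p|^2+n|A|^2-H^2,\\ \nabla_pf=n\omega_p-\operatorname{tr}Y_p .\end{gathered}\tag{15}$$

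If $i$ is small, then $(Y_p)_{il}^2\le\lambda_iG/2$, so this entry tends to $0$ in $L^2$. The block with $i$ and $l$ both large converges uniformly to the corresponding tensor of $\Gamma$. Consequently
$$\nabla f\to\nabla f_\Gamma+m\omega_\Gamma\quad\text{in }L^2,$$
and $\sum_p|\omega_pI-Y_p|^2$ converges in $L^1$ to its value on $\Gamma$ plus $m|\omega_\Gamma|^2$.

Pass to the limit in (15) in the sense of distributions, and subtract the same identity for $\Gamma$. Since $W$ is orthogonal to $T\Gamma$, what remains is
$$\operatorname{div}_sW=m\big(\operatorname{div}\omega+|\omega|^2+|A|^2-\langle V,\omega\rangle\big)_\Gamma=m\,\frac{\mathcal L_0H+|A|^2H}H=\frac m2 .$$

*Step 3: integration.* Test this identity with $\gamma(s)-\gamma|_{\partial B_R}$, whose gradient is $-\frac12s\gamma$, and integrate over $\Gamma$:
$$\int_{\Gamma\times B_R}\langle W,s\rangle\,d\mathfrak m\,d\gamma=m\int_{B_R}(\gamma-\gamma|_{\partial B_R})\,ds=m-o_R(1).$$
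Now $2|W|^2\ge2\langle W,s\rangle-\frac12|s|^2$ and $\int|s|^2d\gamma=2m$. So the integral of $2|W|^2$ is at least $m-o_R(1)$. By (14) and weak lower semicontinuity, the lower limit is at least
$$\int G_\Gamma\,d\mathfrak m+\frac m2Q+m-o_R(1)=\Lambda+m\,q(\Gamma)-o_R(1).\qquad∎$$

**Proposition 9.** *Suppose $q(\Gamma)>0$ for every $k$-lens with $1\le k\le n-1$. Then every limit in Theorem 1 is compact.*

*Proof.* If $P$ is bounded above for $\tau\ge\tau_0$, then $S$ is locally bounded along every convergent sequence. Every limit is then strictly convex, and hence compact.

So assume $P$ is unbounded above. Choose $\tau_j\to\infty$ and $x_j\in\Sigma_{\tau_j}$ with
$$P(x_j,\tau_j)=\max_{\tau_0\le\tau\le\tau_j}\max_{\Sigma_\tau}P\ \longrightarrow\ \infty .$$
By Lemma 6, $x_j$ is an interior point. Hence $\mathcal DP\ge0$ there, and Lemma 6 gives $|x_j|\le C$. Along a subsequence, the flows $\Sigma_{\tau_j+\tau}$ converge to a stationary $\Gamma\times\mathbb R^m$. We have $m\ge1$, since otherwise $P(x_j,\tau_j)$ would be bounded.

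Parametrize these flows over an exhaustion of $\Gamma\times\mathbb R^m\times(-\infty,0]$, by maps that converge smoothly to the inclusion and match the unit conormals. The operators $\mathcal D^j$ converge locally smoothly to
$$\partial_\tau-\mathcal L_\Gamma-\mathcal L_s,\qquad \mathcal L_s=\Delta_s-\tfrac12\langle s,\nabla_s\rangle .$$
Put
$$b^j=(n-1)P(x_j,\tau_j)-S,\qquad g^j=(n-1)\big(\eta|x|^2-\delta\log(H/\ell)\big).$$
Then $b^j+g^j\ge0$, with equality at $(x_j,0)$. The functions $g^j$ converge locally smoothly to a function bounded above by $C_1(1+|s|^2)$. By (8) and (9),
$$\mathcal D^jb^j=G^j\ge0,\qquad \nabla_\mu b^j\to-\big(\nabla_\mu S_\Gamma+m\cot\theta\,H\big)\ \text{ locally uniformly}. \tag{16}$$
By (11), the integral of this boundary limit against $\mathfrak m_\partial$ is $-\Lambda$.

*Step 1: $b^j$ is locally bounded in $L^1$ for $\tau<-1$.* On each compact set, $v^j=b^j+g^j\ge0$ satisfies $\mathcal D^jv^j\ge-C$ and $\nabla_\mu v^j\ge-C$. Adding a bounded nonnegative function independent of $j$ makes both quantities nonnegative. The even reflection across the boundary is then a weak supersolution of a uniformly parabolic divergence-form equation with bounded coefficients.

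The weak Harnack inequality [Tr] bounds the mean of a nonnegative supersolution over a cylinder by a constant times its infimum over a later cylinder. Apply it along chains of cylinders starting from $(x_j,0)$, where $v^j=0$. This gives the claim.

*Step 2: average over $\Gamma$.* Along a subsequence, $\int_\Gamma b^jd\mathfrak m$ converges weakly to a Radon measure $\bar b$ on $\mathbb R^m\times(-\infty,-1)$. It satisfies
$$U:=\bar b+C_1(1+|s|^2)\ge0 .$$

Relative to $d\mathfrak m\,d\gamma$, the adjoint boundary condition for $\mathcal D^j$ has the form $\nabla_\mu\psi+c_j\psi=0$, with $c_j\to0$ locally smoothly. Choose functions $\rho_j\to1$, locally smoothly, that satisfy it. For compactly supported $\varphi(s,\tau)$, the product $\varphi\rho_j$ satisfies it too. So testing (16) with $\varphi\rho_j$ produces no boundary values of $b^j$.

In the limit, $\int_\Gamma G^jd\mathfrak m$ converges weakly to a measure $\bar G\ge0$, and $(\partial_\tau-\mathcal L_s)\bar b=\bar G-\Lambda$. Since $\mathcal L_s|s|^2=2m-|s|^2$, this reads
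$$(\partial_\tau-\mathcal L_s)U=\mathfrak g-C_2,\qquad \mathfrak g=\bar G+C_1|s|^2\ge0,\qquad C_2=\Lambda+2mC_1 .$$

Apply Lemma 8 at each time and use Fatou's lemma. With $c=m\,q(\Gamma)/2>0$, there is $R$ such that
$$\int_{\bar B_R\times I}\gamma\,d\mathfrak g\ge(C_2+c)\,|I| \tag{17}$$
for every compact interval $I\subset(-\infty,-1)$.

*Step 3: contradiction.* A nonnegative supersolution of the heat equation on a strip dominates the heat potential of its source. This is the Riesz decomposition [W, Ch. 6]. The substitution $y=e^{-\tau/2}s$, $t=-e^{-\tau}$ transfers the statement to $\partial_\tau-\mathcal L_s$. Apply it to $U+C_2(\tau+N)$ on $\{-N<\tau<-1\}$, whose source is $\mathfrak g$.

Fix a smooth $\varphi\ge0$, compactly supported in $\mathbb R^m\times(-3,-2)$, with $\iint\varphi\,d\gamma\,d\tau=1$. Pairing with $\varphi\gamma$ gives
$$\langle U,\varphi\gamma\rangle+C_2N\ge\int_{\mathbb R^m\times(-N,-3)}\Psi\gamma\,d\mathfrak g,\qquad \Psi(\cdot,\sigma)=\int e^{(\tau-\sigma)\mathcal L_s}\varphi(\cdot,\tau)\,d\tau .$$
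By Mehler's formula, $\Psi\ge0$, and $\Psi\to1$ uniformly on $\bar B_R$ as $\sigma\to-\infty$. Divide by $N$, let $N\to\infty$, and use (17). This gives $C_2\ge C_2+c$, a contradiction. ∎

## 8. Proof of Theorem 2

In case (a), all limits are compact by Lemma 7 and Proposition 9. In case (b), the flat factor of a limit is a proper invariant subspace of $\mathbb R^n$, so it is zero.

By convexity, local convergence to a compact limit is global. So for large $\tau$ the support functions $h(\tau)$ are bounded in every $C^l(\mathcal C)$, and $r$ is uniformly positive. They solve $h_\tau=h/2-H$.

It remains to prove that the limit is unique. We use Simon's method [Si], as Schulze [Sc] did for closed shrinkers. Let $h_\infty$ be one limit, so that $F(h(\tau))$ decreases to $F(h_\infty)$. Let
$$\mathcal X=\{h\in C^{2,\alpha}(\mathcal C):\bar\nabla_\mu h=\cot\theta\,h\}.$$
Near $h_\infty$ in $\mathcal X$, with $x=\bar\nabla h+h\nu$,
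$$F(h)=\int_{\mathcal C}\Big(1-\cos\theta\,\langle\nu,E\rangle\,e^{z^2/4}\Big)e^{-|x|^2/4}\det r\,d\nu .$$
By (6), its $L^2$ gradient is $\mathcal G(h)=(H-h/2)e^{-|x|^2/4}\det r$. This is an analytic map into $C^\alpha(\mathcal C)$. Its derivative at $h_\infty$ is an elliptic operator with a Robin condition, and so is Fredholm of index zero.

Under these hypotheses the Łojasiewicz–Simon inequality ([Si], in the Banach space form of [FM]) states that
$$|F(h)-F(h_\infty)|^{\vartheta}\le C\|\mathcal G(h)\|_{C^\alpha}$$
in a neighborhood of $h_\infty$, for some $\vartheta<1$.

Along the flow all derivatives are bounded. By interpolation, after slightly increasing $\vartheta<1$, we may replace the right side by $C\|h_\tau\|_{L^2}$. Also $-dF/d\tau\ge c\|h_\tau\|_{L^2}^2$. So, as long as $h$ stays in the neighborhood,
$$\int_{\tau_1}^{\tau_2}\|h_\tau\|_{L^2}\,d\tau\le C\big(F(h(\tau_1))-F(h_\infty)\big)^{1-\vartheta}.$$
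Choose $\tau_1$ large with $h(\tau_1)$ very close to $h_\infty$. This bound and interpolation keep $h$ in the neighborhood for all later times. They also give $h(\tau)\to h_\infty$ in $C^\infty$. ∎

## 9. Proof of Theorem 3

The support function of a lens solves
$$\operatorname{tr}r^{-1}=h/2\ \text{ in }\mathcal C,\qquad \bar\nabla_\mu h=\cot\theta\,h\ \text{ on }\partial\mathcal C. \tag{18}$$
A function $f$ lies in the kernel of the linearization exactly when $\psi=f/H$ satisfies
$$\mathcal L\psi=-\psi,\qquad \nabla_\mu\psi=0. \tag{19}$$
An $O(n)$-invariant lens exists for each $\theta$, by Theorem 2(b).

### Angles near $\pi/2$

Let $\Gamma_j$ be $n$-lenses with angles $\theta_j\to\pi/2$. Lemma 5 gives $G\ge|V|^2=|x^\top|^2/4$. With (9) and (11),
$$Q\le\int|x^\top|^2d\mathfrak m\le4(n-1)L,\qquad 4\|H\|^2\le\int|x|^2d\mathfrak m\le2n+2Q .$$
So (13) yields $L\le C\cot\theta_j\,(1+L)$, and $L\to0$. Hence $\int|x^\top|^2d\mathfrak m_j\to0$, and $\mathfrak m_j(B_R)\ge\frac12$ for some fixed $R$.

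On bounded sets, the $\Gamma_j$ have bounded area by convexity. They also satisfy $|A|\le|x|/2$ and $|\nabla\log(H^2e^{-|x|^2/4})|\le|x|/2$. Cover $\Gamma_j\cap B_R$ by a bounded number of intrinsic balls of small fixed radius. One of them has $\mathfrak m_j$-mass bounded below. On that ball the density of $\mathfrak m_j$ is bounded below too.

Take a pointed smooth limit centered at these balls, using Lemma 1. It is a connected complete shrinker meeting $\mathbb R^n$ orthogonally along its boundary, and $x^\top=0$ on an open subset. By analyticity it lies in the sphere of radius $\sqrt{2n}$, so it is the hemisphere. The limit is compact, so the convergence is global.

On the hemisphere, the Neumann eigenvalues of $-\mathcal L$ are $l(l+n-1)/(2n)$ for $l=0,1,2,\dots$, and none equals $1$. By the implicit function theorem, for $\theta$ near $\pi/2$ problem (18) has only one solution near the hemisphere. Hence the lens is unique for $\theta>\theta_0(n)$.

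### Rotationally symmetric lenses

We first show that on an $O(n)$-invariant lens, (19) has no nonzero invariant solution.

Let a prime denote the derivative in arclength from the tip, and let $\varrho$ be the distance to the axis, so $\varrho'>0$. The tensor $M$ has an eigenvalue $\lambda$ on the parallels and the eigenvalue $1-(n-1)\lambda$ on the meridians. The equation $\mathcal LM=0$ and the Codazzi identity give
$$\mathcal L\lambda=2(\varrho'/\varrho)^2(n\lambda-1),\qquad \lambda H'/H=(\varrho'/\varrho)(1-n\lambda)-\lambda' .$$
At the tip $\lambda=1/n$, and at the boundary $\lambda'=-\cot\theta\,H\lambda^2<0$. The maximum principle gives $\lambda\le1/n$. Then $\mathcal L\lambda\le0$, and integrating from the tip gives $\lambda'\le0$. The second identity now gives $H'\ge0$.

It follows that $M(E,E)=(1-(n-1)\lambda)|E^\top|^2$ is strictly increasing, and that $Z=z\langle\nu,E\rangle/H$ is decreasing. From $\mathcal L_0z=-z/2$, $\mathcal L_0\nu=-|A|^2\nu$ and the equation for $H$,
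$$\mathcal LZ+Z=2M(E,E).$$

Let $\sigma$ be the first positive Neumann eigenvalue of $-\mathcal L$ on invariant functions. By Sturm–Liouville theory its eigenfunction $\psi$ is strictly monotone; take it increasing. It has mean zero, so it is positive on the boundary. Green's formula gives
$$2\int\psi\,M(E,E)\,d\mathfrak m=(1-\sigma)\int\psi Z\,d\mathfrak m+\int\psi Z'\,d\mathfrak m_\partial .$$
By monotonicity the left side is positive, while both integrals on the right are nonpositive. Hence $\sigma>1$, as required.

By the implicit function theorem, the set of pairs $(\theta,\Gamma)$, with $\Gamma$ an invariant lens of angle $\theta$, projects to $(0,\pi/2)$ as a local homeomorphism.

This projection is also proper. Indeed, Lemma 4(a) and (7), applied to $\sqrt{-t}\,\Gamma$, bound the height of $\Gamma$ and the radius of its base. Then $|A|\le|x|/2$ and Lemma 1 give smooth compactness, and limits are lenses by Lemma 2.

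So the number of invariant lenses does not depend on $\theta$. It equals one near $\pi/2$, and hence for every $\theta$. ∎

## References

[A] B. Andrews, *Harnack inequalities for evolving hypersurfaces*, Math. Z. 217 (1994).

[BHM] P. Baldi, E. Haus, C. Mantegazza, *Existence of a lens-shaped cluster of surfaces self-shrinking by mean curvature*, arXiv:1811.07822.

[FM] P. Feehan, M. Maridakis, *Łojasiewicz–Simon gradient inequalities for analytic and Morse–Bott functions on Banach spaces*, J. Reine Angew. Math. 765 (2020).

[F1] A. Freire, *Mean curvature motion of graphs with constant contact angle and moving boundaries*, arXiv:0805.4592.

[F2] A. Freire, *Mean curvature motion of graphs with constant contact angle at a free boundary*, Anal. PDE 3 (2010). Numbering follows arXiv:0812.1573.

[HWYZ] Y. Hu, Y. Wei, B. Yang, T. Zhou, *A complete family of Alexandrov–Fenchel inequalities for convex capillary hypersurfaces in the half-space*, arXiv:2209.12479; see also arXiv:2209.12488.

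[H1] G. Huisken, *Flow by mean curvature of convex surfaces into spheres*, J. Differential Geom. 20 (1984).

[H2] G. Huisken, *Asymptotic behavior for singularities of the mean curvature flow*, J. Differential Geom. 31 (1990).

[L] G. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[MWW] X. Mei, G. Wang, L. Weng, *The capillary Gauss curvature flow*, arXiv:2506.09840.

[S] O. Schnürer et al., *Evolution of convex lens-shaped networks under curve shortening flow*, arXiv:0711.1108.

[Sc] F. Schulze, *Uniqueness of compact tangent flows in mean curvature flow*, J. Reine Angew. Math. 690 (2014).

[Si] L. Simon, *Asymptotics for a class of non-linear evolution equations, with applications to geometric problems*, Ann. of Math. 118 (1983).

[SW] C. Sinestrari, L. Weng, *Hypersurfaces with capillary boundary evolving by volume preserving power mean curvature flow*, arXiv:2405.02722.

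[St] A. Stahl, *Convergence of solutions to the mean curvature flow with a Neumann boundary condition*, Calc. Var. PDE 4 (1996).

[Tr] N. Trudinger, *Pointwise estimates and quasilinear parabolic equations*, Comm. Pure Appl. Math. 21 (1968).

[T] K. Tso, *Deforming a hypersurface by its Gauss–Kronecker curvature*, Comm. Pure Appl. Math. 38 (1985).

[W] N. Watson, *Introduction to Heat Potential Theory*, Amer. Math. Soc., 2012.
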